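\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ass}{\mathcal{A}ss}
\newcommand{\Asbig}{\mathcal{A}sbig}
\newcommand{\Aslet}{\mathcal{A}slet}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\lon}{\longrightarrow}

\begin{document}

\title{Combs and minimal resolutions of multi-oriented operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Merkulov's resolution theorem for the multi-oriented
operads of associative and Lie algebras. A single filtration cuts the complexes
into cubes. The argument treats both operads at once, needs no induction on the
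arity, and produces a monomial basis of the cohomology.

\smallskip

With two or more extra orientations the original associative statement needs a
correction, because the derivation in it does not square to zero. We prove that
statement on every component which is a complex. We prove it with no exceptions
once the lexicographic order in the definition is replaced by the letterwise
order, or is dropped.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Why do extra orientations create no higher cohomology?}
The reason is that a solvable zigzag of inequalities between zeros and ones has a
greatest solution. This paper turns that remark into a proof.

\smallskip

In the multi-oriented operads introduced by Merkulov \cite{Me}, each edge carries
$k$ extra directions besides the basic one. The free operads
$\Ass_\infty^{(k+1)}$ and $\Lie_\infty^{(k+1)}$ are generated by corollas which
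are neither sources nor sinks in any direction. In the associative case the
inputs must also increase in a lexicographic order. The main theorem about these
operads \cite[Theorems 3.1.2 and 3.3.1]{Me} says that the projections
\begin{equation}\label{projections}
\Ass_\infty^{(k+1)}\lon \Ass^{(k+1)},\qquad\quad
\Lie_\infty^{(k+1)}\lon \Lie^{(k+1)}
\end{equation}
are quasi-isomorphisms. The first case is argued there by induction on the arity
with several nested spectral sequences. The details of the second are left out.

\subsection{What is proved and what must be corrected}
Over any field, Theorem \ref{main} gives the following.
\begin{itemize}
\item[(i)] The Lie projection in \eqref{projections} is a quasi-isomorphism for
every $k$.
\item[(ii)] The associative projection in \eqref{projections} is a
quasi-isomorphism for $k\leq 1$. For $k\geq 2$ it is a quasi-isomorphism on
every component on which the derivation $\delta$ satisfies $\delta^2=0$.
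\item[(iii)] If the lexicographic order is replaced by the letterwise one (which
changes nothing for $k\leq 1$), or if no order is imposed, then $\delta^2=0$ and
the associative projection is a quasi-isomorphism for every $k$.
\end{itemize}
The proviso in (ii) cannot be removed. Contrary to what is asserted in
\cite[\S 3.1]{Me}, one has $\delta^2\neq 0$ for every $k\geq 2$, and no change of
$\delta$ on the higher generators rescues the statement
(Proposition \ref{counter}). Thus (i) and (ii) are the original theorem wherever
it has a meaning, and (iii) is its corrected form for all $k$.

\subsection{From Priddy's filtration to multi-oriented trees}
The case $k=0$ is classical \cite{GK,LV}. For $k=1$ the Lie case amounts, after
forgetting the root, to Gan's theorem that the dioperad of Lie bialgebras is
Koszul \cite{Ga}. The closest recent work is that of Khoroshkin \cite{Kh}. He
turns dioperads into two-coloured operads, for which Gr\"obner bases are
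available \cite{DK,KK}, and finds quadratic rewriting systems with comb-like
normal forms for a large class of them. In the present language this is the case
of one extra direction.

\smallskip

The idea of filtering a complex so that it falls apart into cubes is due to
Priddy \cite{Pr}. For operads it is due to Hoffbeck \cite[\S 4]{Ho}, from whom we
also take the ordering of inputs by their least leaves. Its combinatorial
counterpart is a shelling of a complex of trees (cf.\ \cite{TZ}). What we add is
the zigzag argument, which handles any number of directions at once, and a weight
which is just a sum over edges. With these the cubes can be written down
directly, without Koszul duals, monomial orders or confluence checks. The only
outside fact we use is that the differentials of the ordinary operads
$\Ass_\infty$ and $\Lie_\infty$ square to zero.

\subsection{Structure of the paper}
In \S 2 we restate the definitions in terms of trees labelled by words. The
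theorem and its whole proof are in \S 3. In \S 4 we give the counterexample for
the lexicographic order.

\bigskip

\section{\bf Multi-oriented operads as complexes of trees}

\subsection{Extra orientations as words}
Fix a field $\K$ and an integer $k\geq 0$. Trees are drawn with the root on top.
We record the extra directions of an edge by a \emph{word} in $\{0,1\}^k$, whose
$\tau$-th letter tells whether the $\tau$-th direction agrees with the basic one.
It does not matter which letter stands for agreement. A corolla with output word
$c_0$ and input words $c_1,\ldots,c_n$, $n\geq 2$, is written
$(c_0;c_1,\ldots,c_n)$.

\smallskip

Such a corolla is neither a source nor a sink in direction $\tau$ exactly when
some input has the same $\tau$-th letter as the output. If this holds for all
$\tau$, we call the corolla \emph{admissible}. Contracting an edge between two
admissible vertices gives an admissible vertex, since each letter of the output
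can be followed down to an input.

\subsection{Four free operads}
Given a reflexive and transitive relation $\preceq$ on words, call a corolla
\emph{special} if $c_1\preceq\cdots\preceq c_n$. Let $\cP_\infty$ be one of the
free operads below. Its generators are the admissible special corollas, and one
with $n$ inputs has degree $2-n$.
\begin{center}
\smallskip
\begin{tabular}{l|l|l}
$\cP_\infty$ & corollas & $c\preceq c'$ \\ \hline
$\Lie_\infty^{(k+1)}$ & skew-symmetric & always \\[1mm]
$\Asbig_\infty^{(k+1)}$ & planar & always \\[1mm]
$\Ass_\infty^{(k+1)}$ & planar & $c\leq c'$ in the lexicographic order \\[1mm]
$\Aslet_\infty^{(k+1)}$ & planar & $c\leq c'$ letter by letter
\end{tabular}
\smallskip
\end{center}
The first three are the operads of \cite[\S\S 3.1, 3.3]{Me}. The fourth is our
correction of the third, and the two coincide for $k\leq 1$.

\smallskip

Fix the legs, their words and, in the planar cases, the left-to-right order of
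the leaves. The corresponding direct summand of $\cP_\infty$ is called a
\emph{component}. It has a finite basis, defined up to signs, formed by the
\emph{allowed} trees. These are the rooted trees with the given legs and with a
word on each internal edge, all of whose vertices are generators. Number the
leaves, from left to right in the planar cases. For an edge or leaf $e$, let
$\ell(e)$ be the least number of a leaf at or below $e$. We always list the
inputs of a vertex by increasing $\ell$; in the planar cases this is the planar
order.

\subsection{The derivation}
The derivation $\delta$ splits a vertex in two, with the signs of the ordinary
operad $\Ass_\infty$ or $\Lie_\infty$, and sums over all words on the new edge for
which both new vertices are generators. Thus, for an allowed tree $T$,
\begin{equation}\label{delta}
\delta T=\sum \pm\, T',
\end{equation}
where $T'$ runs over the allowed trees such that $T'/e=T$ for some internal edge
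$e$. Each $T'$ occurs once, because an edge is determined by the set of leaves
below it.

\smallskip

The operad $\cP$ (denoted by $\Ass^{(k+1)}$, $\Lie^{(k+1)}$, etc.) is the quotient
of $\cP_\infty$ by the ideal generated by the corollas with at least three inputs
and their images under $\delta$. A component $C$ of $\cP_\infty$ lies in degrees
$\leq 0$, the space $C^0$ is spanned by the binary trees, and the corresponding
component of $\cP$ is $C^0/\delta C^{-1}$.

\begin{lemma}\label{square}
One has $\delta^2=0$ in $\Lie_\infty^{(k+1)}$, $\Asbig_\infty^{(k+1)}$ and
$\Aslet_\infty^{(k+1)}$, and hence in $\Ass_\infty^{(k+1)}$ for $k\leq 1$.
\end{lemma}

\begin{proof}
Let $T$ be an allowed tree with two internal edges $e,f$ which contracts to a
generator $g$. If $T/e$ and $T/f$ are both allowed, their contributions to the
coefficient of $T$ in $\delta^2 g$ cancel as in the ordinary operad. Their
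vertices are admissible, so only the letterwise case needs a check. There the
leaf words of $T$ increase letterwise. By admissibility, the word of any edge
lies letterwise between the words of the first and the last leaf below it. So all
vertices of $T/e$ and $T/f$ are special.
\end{proof}

\bigskip

\section{\bf The resolution theorem}

\subsection{Soft edges}
An internal edge $e$ of an allowed binary tree $B$ is called \emph{soft} if
\begin{itemize}
\item[(S1)] it is the second input of its upper vertex;
\item[(S2)] changing any one letter $0$ of its word to $1$ makes one of its two
ends inadmissible;
\item[(S3)] the tree $B/e$ is allowed.
\end{itemize}
These conditions involve only the two ends of $e$.

\subsubsection{\bf The cases $k=0$ and $k=1$}
For $k=0$ the soft edges are just the internal edges which are second inputs. The
trees without soft edges are the left combs beginning with leaf $1$, which form
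the familiar bases of $\Ass$ and $\Lie$. For $k=1$ consider the planar generator
$(0;0,0,1)$. Its differential has three terms: the bracketing $(x_1x_2)x_3$ with
internal letter $0$, and the bracketing $x_1(x_2x_3)$ with internal letter $0$ or
$1$. Only the last tree has a soft edge. It is eliminated by the relation, and the
other two survive as a basis.

\begin{theorem}\label{main}
Let $k\geq 0$ and let $C$ be a component of one of the four operads $\cP_\infty$.
If $\cP_\infty=\Ass_\infty^{(k+1)}$ and $k\geq 2$, assume that $\delta^2=0$ on
$C$. Then the projection $\cP_\infty\to\cP$ is a quasi-isomorphism on $C$.
Moreover, the allowed binary trees without soft edges form a basis of
$C^0/\delta C^{-1}$.
\end{theorem}

\begin{proof}
If $B$ is an allowed binary tree and $B/S=T$ for a set $S$ of internal edges, we
call $B$ an \emph{expansion} of $T$ and call the edges in $S$ \emph{new}. Each
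vertex $(c_0;c_1,\ldots,c_n)$ of $T$ is replaced in $B$ by a binary subtree. If
the new edges satisfy (S1), this subtree is the \emph{comb}
\[
\begin{tikzpicture}[scale=0.85,baseline=(current bounding box.center),
  every node/.style={font=\scriptsize}]
\draw (0,0.6) node[above]{$c_0$} -- (0,0)
  -- node[above right]{$e_1$} (0.8,-0.6)
  -- node[above right]{$e_2$} (1.4,-1.05);
\draw[dotted] (1.4,-1.05) -- (1.8,-1.35);
\draw (1.8,-1.35) -- node[above right]{$e_{n-2}$} (2.4,-1.8)
  -- (3.2,-2.4) node[below]{$c_n$};
\draw (0,0) -- (-0.8,-0.6) node[below]{$c_1$};
\draw (0.8,-0.6) -- (0,-1.2) node[below]{$c_2$};
\draw (2.4,-1.8) -- (1.6,-2.4) node[below]{$c_{n-1}$};
\fill (0,0) circle (2pt) (0.8,-0.6) circle (2pt) (2.4,-1.8) circle (2pt);
\end{tikzpicture}
\qquad\text{with vertices}\ \ (e_{i-1};c_i,e_i),\quad 1\leq i\leq n-1,
\]
where $e_0:=c_0$ and $e_{n-1}:=c_n$. A choice of words $e_1,\ldots,e_{n-2}$ making
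all these vertices admissible is called a \emph{filling}.

\medskip

{\sc Claim 1}. \emph{A generator has exactly one filling in which all internal
edges satisfy {\rm (S2)}, and this filling is letterwise the greatest. With it
the comb is allowed and all its internal edges are soft.}

\smallskip

The first sentence concerns each direction separately, so for its proof we treat
words as single letters. The $i$-th vertex is admissible if and only if
\begin{equation}\label{zigzag}
e_{i-1}\leq e_i\ \ \text{when}\ c_i=0,\qquad\quad
e_{i-1}\geq e_i\ \ \text{when}\ c_i=1 .
\end{equation}
A filling exists: choose $j\geq 1$ with $c_j=c_0$, and put $e_i=c_0$ for $i<j$ and
$e_i=c_n$ for $i\geq j$. Changing zeros to ones for as long as possible, we reach
a filling which satisfies (S2). In any such filling, each internal zero $e_i$ is
bounded above in \eqref{zigzag} by a neighbour which is also zero. Pass to that
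neighbour and repeat. We never turn back, since two neighbours are tied by only
one inequality. So we get a chain of inequalities bounding $e_i$ by one of the
fixed letters $e_0$, $e_{n-1}$, and that letter is zero. Hence $e_i=0$ in
\emph{every} filling. A filling satisfying (S2) is therefore the greatest one, and
so it is unique.

\smallskip

Next we show that $c_i\preceq e_i$ in this filling, for $1\leq i\leq n-2$. In any
given direction the following hold.
\begin{itemize}
\item[(a)] If $c_i,\ldots,c_n$ all have the same letter, then $e_i$ has it too, by
admissibility.
\item[(b)] If $c_i$ has letter $0$ and $c_n$ has letter $1$, then $e_i$ has letter
$1$, because setting $e_i,\ldots,e_{n-2}$ equal to $1$ in this direction preserves
\eqref{zigzag}.
\end{itemize}
Recall that $c_i\preceq\cdots\preceq c_n$. For the letterwise order, every
direction falls under (a) or (b). For the lexicographic order, the first direction
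not falling under (a), if there is one, falls under (b). In both cases
$c_i\preceq e_i$, and for the trivial relation there is nothing to prove. As
$c_{n-1}\preceq c_n=e_{n-1}$ too, the comb is allowed. Contracting $e_i$ gives the
vertex $(e_{i-1};c_i,c_{i+1},e_{i+1})$, which is admissible and special. This is
(S3), and Claim 1 is proved.

\medskip

{\sc Claim 2}. \emph{Let $B$ run over the allowed binary trees and $S$ over the
sets of soft edges of $B$. Then $B/S$ runs exactly once over all allowed trees.}

\smallskip

A connected set of soft edges spans a comb. In this comb (S3) gives
$c_i\preceq c_{i+1}$ for $i\leq n-2$, and the last vertex gives
$c_{n-1}\preceq c_n$. So the comb contracts to a generator, and $B/S$ is allowed.
Conversely, Claim 1 applied at each vertex shows that an allowed tree $T$ has
exactly one expansion whose new edges are soft. We denote this expansion by
$\widehat T$.

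\medskip

Let $|e|$ be the number of ones in the word of $e$. Define the \emph{weight} of a
binary tree as the pair
\[
w(B):=\Big(\sum_e \ell(e),\ \sum_e |e|\Big),
\]
with both sums taken over the internal edges. Weights are compared by their first
entries, and by their second entries in case of a tie.

\medskip

{\sc Claim 3}. \emph{Every expansion $B\neq\widehat T$ of an allowed tree $T$ has
$w(B)<w(\widehat T)$.}

\smallskip

Ignore the words for a moment. If a new edge is a first input, its two ends form a
bracketing $(XY)Z$ of three subtrees, and the least leaf lies in $X$. Replacing it
by $X(YZ)$ strictly increases $\ell$ on that edge and changes it on no other.
Repeating this move, we arrive at the shape of $\widehat T$. So the first entry of
$w(B)$ is smaller than that of $w(\widehat T)$, unless every vertex of $T$ is
expanded to a comb. In that case the first entries agree, and the second entry of
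$w(B)$ is smaller by Claim 1.

\medskip

We can now finish. Write the basis of $C$ as in Claim 2 and give $B/S$ the weight
$w(B)$; its degree is $-\# S$. If $T'$ occurs in $\delta(B/S)$, then
$\widehat{T'}$ is an expansion of $B/S$. By Claim 3, either $T'$ has smaller
weight, or $\widehat{T'}=B$ and so $T'=B/(S\setminus e)$ for some $e\in S$. All
trees of the latter form are allowed, so \eqref{delta} becomes
\begin{equation}\label{cube}
\delta(B/S)=\sum_{e\in S}\pm\, B/(S\setminus e)\ +\
\text{trees of smaller weight}.
\end{equation}
Up to this point we have not used $\delta^2=0$. By Lemma \ref{square} or by
assumption, $C$ is a complex, and by \eqref{cube} the weight defines a finite
filtration of it. The associated graded complex is a direct sum of cubes, one for
each $B$, spanned by the trees $B/S$. If $B$ has a soft edge $e$, the differential
matches the sets $S$ containing $e$ bijectively with those not containing $e$. The
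cube is then the cone of an isomorphism, and is acyclic. If $B$ has no soft edge,
the cube is $\K B$ in degree zero. Hence the cohomology of $C$ lies in degree
zero, where it equals $C^0/\delta C^{-1}$ and has the stated basis.
\end{proof}

\bigskip

\section{\bf The lexicographic order in the case $k\geq 2$}

\subsection{A counterexample}
In \cite[\S 3.1]{Me} the equation $\delta^2=0$ in $\Ass_\infty^{(k+1)}$ is deduced
from the assertion that the non-special corollas generate a differential ideal of
$\Asbig_\infty^{(k+1)}$. That assertion fails already for $k=1$: the differential
of $(0;0,1,0)$ contains a tree with the special vertices $(0;0,0)$ and $(0;0,1)$.
For $k=1$ this does no harm, by Lemma \ref{square}. For larger $k$ it does.

\begin{proposition}\label{counter}
Let $k\geq 2$. Then $\delta^2\neq 0$ in $\Ass_\infty^{(k+1)}$. Moreover, any
differential $d$ on this free operad which agrees with $\delta$ on the generators
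with at most three inputs has non-zero cohomology in degree $-2$.
\end{proposition}

\begin{proof}
Take $k=2$, so that $00\prec 01\prec 10\prec 11$; for larger $k$ append zeros to
all words. Consider the trees
\[
g=
\begin{tikzpicture}[scale=0.8,baseline=(current bounding box.center),
  every node/.style={font=\scriptsize}]
\draw (0,0) -- (0,0.6) node[above]{$10$};
\draw (0,0) -- (-1.2,-0.8) node[below]{$01$};
\draw (0,0) -- (-0.4,-0.8) node[below]{$01$};
\draw (0,0) -- (0.4,-0.8) node[below]{$10$};
\draw (0,0) -- (1.2,-0.8) node[below]{$10$};
\fill (0,0) circle (2pt);
\end{tikzpicture}
\qquad\quad
T_1=
\begin{tikzpicture}[scale=0.8,baseline=(current bounding box.center),
  every node/.style={font=\scriptsize}]
\draw (0,0) -- (0,0.6) node[above]{$10$};
\draw (0,0) -- (-0.7,-0.7) node[below]{$01$};
\draw (0,0) -- node[above right]{$10$} (0.7,-0.7);
\draw (0.7,-0.7) -- (0,-1.5) node[below]{$01$};
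\draw (0.7,-0.7) -- (0.7,-1.5) node[below]{$10$};
\draw (0.7,-0.7) -- (1.4,-1.5) node[below]{$10$};
\fill (0,0) circle (2pt) (0.7,-0.7) circle (2pt);
\end{tikzpicture}
\qquad\quad
T=
\begin{tikzpicture}[scale=0.8,baseline=(current bounding box.center),
  every node/.style={font=\scriptsize}]
\draw (0,0) -- (0,0.6) node[above]{$10$};
\draw (0,0) -- (-0.8,-0.7) node[below]{$01$};
\draw (0,0) -- node[above right]{$10$} (0.8,-0.7);
\draw (0.8,-0.7) -- node[left]{$00$} (0.3,-1.4);
\draw (0.8,-0.7) -- (1.4,-1.4) node[below]{$10$};
\draw (0.3,-1.4) -- (-0.2,-2.1) node[below]{$01$};
\draw (0.3,-1.4) -- (0.8,-2.1) node[below]{$10$};
\fill (0,0) circle (2pt) (0.8,-0.7) circle (2pt) (0.3,-1.4) circle (2pt);
\end{tikzpicture}
\]
Here $g=(10;01,01,10,10)$, and $T$ is the bracketing $x_1((x_2x_3)x_4)$ with
vertices $(10;01,10)$, $(10;00,10)$ and $(00;01,10)$, from top to bottom.
Contracting the lower edge of $T$ gives $T_1$, with vertices $(10;01,10)$ and
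$(10;01,10,10)$. All these vertices are admissible and special. Contracting the
upper edge of $T$ gives the vertex $(10;01,00,10)$, which is not special. So $T_1$
is the only allowed tree whose image under $\delta$ contains $T$, and $T$ has
coefficient $\pm1$ in $\delta^2g$.

\smallskip

For the second statement we show that $\delta$ is injective in degree $-1$ on each
component with the legs of $g$, taken in any order. Suppose that $x\neq 0$ has
degree $-1$ and $\delta x=0$. Write $x$ in the basis of Claim 2 and pick a term
$B/e$ of greatest weight. By \eqref{cube}, the tree $B$ can cancel in $\delta x$
only if its other internal edge $f$ is also soft and $B/f$ also occurs in $x$.
Then $B$ contracts to a generator. This generator is $g$, up to renaming legs with
equal words, so $B=\widehat g$. Solving \eqref{zigzag} for $g$ gives $e_1=e_2=10$.
So $T_1$ is one of $B/e$ and $B/f$, and it occurs in $x$. But then $T$ occurs in
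$\delta x$, a contradiction.

\smallskip

Since $d=\delta$ in degree $-1$, the equation $d(dg)=0$ forces $dg=0$. No tree
with four leaves has degree $-3$, so $g$ is a non-trivial class of degree $-2$.
\end{proof}

Thus for $k\geq 2$ the set of generators itself has to be changed, and
$\Aslet_\infty^{(k+1)}$ and $\Asbig_\infty^{(k+1)}$ are two ways of doing so for
which the theorem holds. The quadratic operad $\Ass^{(k+1)}$ built on the
lexicographic order is still well defined for $k\geq 2$, but we do not determine
its minimal resolution.

\end{document}
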